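# Maxima of Infinitely Divisible Processes Generated by Conservative Flows and Exponential-Tailed Lévy Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stationary infinitely divisible processes generated by conservative flows are standard models for long memory in the extremes. Their partial maxima have been studied for subexponential noise, where the extremal index is zero. We treat the open case of exponential-tailed noise, which includes the gamma, variance gamma and normal inverse Gaussian families. The process is a linear transformation of the jumps of the noise, in which a high level can be divided among several jumps at no exponential cost. We determine which divisions the flow allows. For Lévy tails of order $x^{\lambda-1}e^{-x}$ and any flow with polynomially decaying correlations, this reveals a phase transition at $\lambda=0$. If $\lambda>0$, the extremal index is one. If $\lambda=0$, the law of the maximum is given by the Poisson–Dirichlet distribution and the joint return counts of the flow. The extremal index can then lie strictly between zero and one, although all pairs are asymptotically independent. If $\lambda<0$, the extremal index is zero for every conservative flow, and under a regularity condition we obtain a Gumbel limit with explicit constants. No Markov or renewal structure is needed.

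## 1 Introduction

Many stationary processes with non-Gaussian margins can be written as

$$X_t=\int_E f(T^ty)\,\mathcal M(\mathrm dy),\qquad t\in\mathbb Z,\tag{1}$$

where $T$ is an invertible measure-preserving map of a $\sigma$-finite space $(E,\mu)$, $f$ is a kernel, and $\mathcal M$ is a homogeneous infinitely divisible random measure with control measure $\mu$. Moving averages arise when $T$ is a translation, which is a dissipative map. If $T$ is conservative, points return to the support of $f$ infinitely often, and one jump of the noise affects the process at arbitrarily distant times. The classical example is the shift on the path space of a null recurrent Markov chain (Rosiński and Samorodnitsky, 1996).

Let $F$ be the distribution function of $X_0$, $\bar F=1-F$, and $M_n=\max_{0\le t<n}X_t$. The process has extremal index $\theta$ (Leadbetter, 1983) if

$$\Pr(M_n\le u_n)\to e^{-\theta\tau}\quad\text{whenever}\quad n\bar F(u_n)\to\tau\in(0,\infty).$$

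For symmetric stable noise, Samorodnitsky (2004) proved that $M_n$ grows at the same rate as for independent variables exactly when the flow has a dissipative part. Conservative flows therefore give $\theta=0$. We study the open problem of how $M_n$ behaves under a conservative flow when the noise has an exponential tail, as it does in many Lévy-based models used in finance and spatial statistics.

Our starting point is the analysis by Zhang, Bolin, Engelke and Huser (2023) of two linear combinations of independent exponential-tailed variables. They show that an extreme is carried by the variables with the largest coefficient, while the others enter through an exponential tilt. They also show that the logarithmic cost of a joint extreme is the smallest $\ell^1$ norm of a noise vector that produces it. We apply this idea to all $n$ linear combinations $X_0,\dots,X_{n-1}$ at once.

Heuristically, a level $u\approx\log n$ costs $e^{-u}$ however it is divided among the jumps with the largest coefficient. Two exceedances that share a set $K$ of jumps, of total size $x_K$, cost $e^{-2u+x_K}$. Suppose that the jumps in $K$ act together at $N$ different times. If $Ne^{x_K}\gg n$, the resulting exceedances come in huge groups that almost never occur. The flow thus imposes the linear constraints

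$$x_K+\log N\le\log n\quad\text{for every }K,\tag{2}$$

and only exceedances that satisfy them contribute to $M_n$.

The effect of (2) depends on the polynomial factor in the Lévy tail $x^{\lambda-1}e^{-x}$. For $\lambda>0$ an exceedance consists of many small jumps and the constraints are inactive. For $\lambda=0$ it is divided in Poisson–Dirichlet proportions, and the extremal index is the probability that these satisfy (2). For $\lambda<0$ a single jump is preferred but is forbidden, so the process uses the fewest jumps allowed. For instance, one process generated by the simple random walk has standard exponential margins, asymptotically independent pairs, and extremal index $1-\log2$.

Existing limit theorems for non-Gaussian conservative models assume subexponential noise. Regularly varying tails are treated by Owada and Samorodnitsky (2015), Lacaux and Samorodnitsky (2016), and Samorodnitsky and Wang (2019). Lognormal-type tails are treated by Chen and Samorodnitsky (2022) and Chen (2025), and tails like $\exp(-x^a)$, $a<1$, by Chen and Samorodnitsky (2021). The last four papers rely on the renewal structure of a Markov chain. For exponential tails, the available theory concerns dissipative models such as moving averages (Rootzén, 1986; Davis and Resnick, 1988; Fasen, 2009). To our knowledge, the results below are the first for conservative flows with exponential-tailed noise. Earlier examples in which local clustering does not determine the extremal index are due to Smith (1988) and, for heavy-tailed multiple integrals, Bai and Wang (2023).

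## 2 Preliminaries on Exponential Tails and Poisson Processes

We write $h\in\mathscr L_1$ if $h(x+y)/h(x)\to e^{-y}$ as $x\to\infty$, for all real $y$. Such tails are studied through the following two Tauberian theorems (Bingham, Goldie and Teugels, 1987, Theorems 1.7.1 and 4.12.1). Let $U$ be a measure on $[0,\infty)$ with Laplace transform $\hat U$.

- **Karamata.** If $\hat U(1/u)$ is regularly varying with index $c>0$, then so is $U([0,u])$.
- **Kohlbecker.** If $\log\hat U(s)\sim c\,\Gamma(\lambda)s^{-\lambda}$ as $s\downarrow0$, with $c,\lambda>0$, then $\log U([0,u])\sim b_\lambda(cu^\lambda)^{1/(1+\lambda)}$, where $b_\lambda>0$ depends only on $\lambda$.

For a Poisson process $\Pi$ with intensity $\rho$ and a nonnegative function $h$, the Mecke formula states that

$$\mathrm E\sum\nolimits^{\ne}h(z_1,\dots,z_j,\Pi)=\int\mathrm E\,h(z_1,\dots,z_j,\Pi\cup\{z_1,\dots,z_j\})\,\rho^{\otimes j}(\mathrm dz),$$

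where the sum is over tuples of distinct points. Increasing functionals of $\Pi$ are associated, meaning that any two bounded increasing functions of them are nonnegatively correlated (Last and Penrose, 2017, Theorems 4.4 and 20.4). Association also holds for independent variables, and it is preserved by increasing maps and independent unions (Esary, Proschan and Walkup, 1967).

The Poisson–Dirichlet distribution $\mathrm{PD}(c)$ is the law of the ranked jumps $P_1>P_2>\cdots$ of a gamma process on $[0,c]$, divided by their sum. The points $P_i$ have $j$th factorial moment density (Watterson, 1976)

$$c^j\,(1-x_1-\dots-x_j)^{c-1}\,(x_1\cdots x_j)^{-1},\qquad x_i>0,\quad \sum x_i<1.\tag{3}$$

The law of $P_1$ is continuous and has support $[0,1]$.

## 3 Linear Transformations

### 3.1 General Framework and Outline

Let $\mathcal M$ have local Lévy measure $\nu$, with arbitrary drift and Gaussian part. Its jumps form a Poisson process with intensity $\mu\otimes\nu$. A jump of size $x$ at location $y$ enters $X_t$ with coefficient $f(T^ty)$.

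Throughout, $f\ge0$ takes finitely many values, $\max f=1$, and $D=\{f>0\}$ has finite measure. Hence every finite vector of the $X_t$ is a linear transformation of finitely many independent variables. The maximizing set $A=\{f=1\}$ is normalized so that $\mu(A)=1$. Put

$$r_t=\mu(D\cap T^{-t}D),\qquad w_n=\mu\Big(\bigcup_{0\le t<n}T^{-t}D\Big).$$

Unless stated otherwise, we assume the following.

- **A.1** $\bar\nu(x):=\nu((x,\infty))\sim c\,x^{\lambda-1}e^{-x}$ as $x\to\infty$, for some $c>0$ and $\lambda\in\mathbb R$.
- **A.2** $r_t=O(t^{-\kappa})$ for some $\kappa\in(0,1)$.

Other exponential rates reduce to A.1 by scaling. Gamma and variance gamma noise have $\lambda=0$, normal inverse Gaussian (NIG) noise has $\lambda=-1/2$, and compound Poisson noise with exponential jumps has $\lambda=1$. When variances are finite, $r_t$ is comparable to the correlation at lag $t$.

Let $\zeta_1,\zeta_2,\dots$ be independent points of $A$ with law $\mu|_A$, independent of everything else. This section describes how one exceedance is formed. The proofs are in Appendix A.

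### 3.2 Asymptotic Independence

Let $V_1\ge V_2\ge\cdots$ be the sizes of the jumps in $A$ that exceed one, followed by zeros.

**Proposition 3.1.** *Let $\lambda\ge0$. As $u\to\infty$:*

1. *$\bar F\in\mathscr L_1$ and $\log\bar F(u)\sim-u$.*
2. *$\Pr(X_0>u,X_t>u)=o(\bar F(u))$ for every $t\ne0$.*
3. *Given $X_0>u$, the sequence $(V_i/u)_{i\ge1}$ converges in distribution to $\mathrm{PD}(c)$ if $\lambda=0$, and to zero if $\lambda>0$.*

For indicator kernels and gamma-tailed noise, the second statement goes back to Opitz (2017). The third is a continuous analogue of the limit theorem for logarithmic combinatorial structures (Arratia, Barbour and Tavaré, 2003).

### 3.3 Asymptotic Dependence

For $\lambda<0$ we need the tail of the process with capped jumps. Given $1<v<\bar v$, call a jump *large* if its size exceeds $v$. Let $W_t$ be $X_t$ with all large jumps deleted, and set

$$Y_t=W_t+\sum_{\text{jumps }(y,x)}x\,\mathbf 1\{T^ty\in A,\ v<x\le\bar v\}.\tag{4}$$

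For an integer $k\ge2$, let $\mathcal R=\{t\ge1:T^t\zeta_1,\dots,T^t\zeta_k\in A\}$. With $x_k=1-x_1-\dots-x_{k-1}$ and $\sup\emptyset=0$, define

$$\Phi(q)=\frac{c^k}{k!}\int\prod_{i=1}^kx_i^{\lambda-1}\mathbf 1\{0<x_i\le q\}\,\mathrm dx_1\cdots\mathrm dx_{k-1},$$

$$\Lambda_l=\mathrm E\Big[\Big(e^{X_0}-\sup_{t\in\mathcal R,\,t\le l}e^{X_t}\Big)_+\Big].$$

Since $\lambda<0$, we have $\Lambda_0=\mathrm Ee^{X_0}<\infty$, and $\Lambda_l\downarrow\Lambda_\infty$.

**Proposition 3.2.** *Let $\lambda<0$ and $1/k<q<1/(k-1)$. If $\delta>0$ is small enough, $v/u\to\delta$ and $\bar v/u\to q$, then for every $l\ge0$,*

$$\Pr(Y_0>u,\,Y_1\le u,\dots,Y_l\le u)=\{\Phi(q)\Lambda_l+o(1)\}\,u^{k\lambda-1}e^{-u}.$$

In particular, the tail dependence coefficient of $(Y_0,Y_1)$ is

$$\mu(A\cap T^{-1}A)^k\;\mathrm E\min(e^{X_0},e^{X_1})\big/\mathrm Ee^{X_0}.$$

This is the formula of Zhang et al. (2023, Proposition 3.1), multiplied by the probability that all $k$ large jumps keep the maximal coefficient. For heavy-tailed truncated sums, a related principle of fewest big jumps appears in Kerriou and Mörters (2025).

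### 3.4 Boundary Case

When $q=1/(k-1)$, the level can just be reached with $k-1$ jumps. The next result says when this possibility is negligible.

**Proposition 3.3.** *Let $k\ge3$, $2-k<\lambda<0$ and $q=1/(k-1)$. Then $\Phi(q)<\infty$. If $\delta>0$ is small enough, $v/u\to\delta$ and $\bar v=qu+O(\log u)$, then*

$$\limsup_{u\to\infty}\frac{\Pr(Y_0>u)}{u^{k\lambda-1}e^{-u}}\le\Phi(q)\Lambda_0+C\delta^{k-2+\lambda},$$

*where $C$ does not depend on $\delta$.*

## 4 Maxima of the Process

### 4.1 Main Results

Fix an integer $k>1/\kappa$, so that $\sum_tr_t^k<\infty$. For $y_1,\dots,y_j\in A$, define the joint return count

$$N_n(y_1,\dots,y_j)=\#\{t:\ |t|\le n,\ T^ty_1,\dots,T^ty_j\in A\}\ge1.$$

Let $(P_i)\sim\mathrm{PD}(c)$. For a finite index set $J$, write $P_J=\sum_{i\in J}P_i$ and $\zeta_J=(\zeta_i)_{i\in J}$.

**Theorem 4.1.** *Assume A.1 with $\lambda\ge0$ and A.2, and choose $a_n$ with $n\bar F(a_n)\to1$. Then, for every $x\in\mathbb R$,*

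$$\Pr(M_n\le a_n+x)-\exp(-\theta_ne^{-x})\to0.$$

*Here $\theta_n=1$ if $\lambda>0$, and if $\lambda=0$,*

$$\theta_n=\Pr\Big(N_n(\zeta_J)\le n^{1-P_J}\ \text{ for all }J\subset\{1,\dots,\lceil\log n\rceil\}\text{ with }1\le|J|<k\Big).\tag{5}$$

The inequalities in (5) are the constraints (2). The extremal index exists exactly when $\theta_n$ converges, and it then equals the limit. The theorem requires neither ergodicity nor regular variation of the flow.

The formula simplifies under the following condition.

- **A.3** For some $p\in(0,1)$, $r_t\le t^{-p+o(1)}$ and $w_n\le n^{p+o(1)}$.

Under A.3 we take $k=\lfloor1/p\rfloor+1$ and $\kappa\in(1/k,p)$.

**Corollary 4.2.** *Assume A.1 with $\lambda=0$ and A.2.*

1. *$\liminf\theta_n\ge\Pr(P_1\le\kappa)>0$.*
2. *The extremal index is one if and only if $\log N_n(\zeta_1)/\log n\to0$ in probability.*
3. *Under A.3, the extremal index is $\Pr(P_1\le p)\in(0,1)$.*

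For $c=1$, the last probability is Dickman's function evaluated at $1/p$.

Under A.2, then, conservativity does not slow the growth of the maxima when $\lambda\ge0$. For $\lambda<0$ it does, as in the stable case.

**Theorem 4.3.** *Assume A.1 with $\lambda<0$.*

1. *If $T$ is conservative, the extremal index is zero. This does not require A.2.*
2. *Assume A.3. If $1/p$ is an integer, assume also that $\lambda>1-1/p$ and $w_n=O(n^p\log^an)$ for some $a$. Then $0<\Phi(p)\Lambda_\infty<\infty$ and*

$$\Pr\big(M_n\le\log n+(k\lambda-1)\log\log n+x\big)\to\exp\{-\Phi(p)\Lambda_\infty e^{-x}\}.$$

The centering for independent variables corresponds to $k=1$. Each further jump that the flow requires lowers the maximum by $|\lambda|\log\log n$.

### 4.2 Null Recurrent Markov Chains and Random Walks

Let $T$ be the shift on the two-sided path space of an irreducible recurrent Markov chain, with its invariant measure, and let $f(y)=\mathbf 1\{y_0=0\}$.

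**Example 1.** Chen and Samorodnitsky (2022) assume that the chain is aperiodic and that its return time $\varphi$ satisfies $\Pr(\varphi>n)=n^{-\beta}L(n)$, with $L$ slowly varying and $\beta\in(0,1)$. They also assume $\sup_n n\Pr(\varphi=n)/\Pr(\varphi>n)<\infty$. Then $w_n\sim n^{1-\beta}L(n)/(1-\beta)$, and $r_t=t^{\beta-1+o(1)}$ by Doney (1997, Theorem B). So A.3 holds with $p=1-\beta$, for every $\beta\in(0,1)$.

**Example 2.** For the simple random walk on $\mathbb Z$, $r_t=O(t^{-1/2})$ and $w_n=O(n^{1/2})$, so $p=1/2$. Take gamma noise with $\nu(\mathrm dx)=x^{-1}e^{-x}\mathrm dx$, so that $X_0$ is standard exponential. By (3), $\Pr(P_1>1/2)=\log2$, and hence

$$\Pr(M_n\le\log n+x)\to\exp\{-(1-\log2)e^{-x}\}.$$

For NIG noise, Theorem 4.3 applies with $k=3$. The centering is $\log n-\frac52\log\log n$, against $\log n-\frac32\log\log n$ for independent variables.

**Example 3.** The simple random walk on $\mathbb Z^2$ is conservative, with $r_t=O(1/t)$ and $\mathrm EN_n(\zeta_1)=O(\log n)$. The extremal index is therefore one for $\lambda\ge0$ and zero for $\lambda<0$.

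## 5 Conclusion

For subexponential noise, the known conservative models have extremal index zero. We have shown that this behaviour extends to exponential tails with $\lambda<0$, and that for polynomially mixing flows it stops exactly at the gamma tail. At that threshold, long memory reduces the extremal index without creating any local clusters.

Some questions remain open. For $\lambda<0$, we have not found the exact normalization when A.3 fails, or when $1/p$ is an integer and the extra assumptions of Theorem 4.3 fail. Kernels with infinitely many values, and flows whose correlations decay more slowly than every power, are also not covered by our limit theorems.

## Appendix A. Lemmas and Proofs for Section 3

In both appendices, $\alpha\in(1/2,1)$ is a parameter that will be taken close to one. Constants $C$ may depend on $\alpha$ and $\delta$ unless we say otherwise.

Write $X_0=S+Z$, where $S=\sum_iV_i$ and $Z$ is independent of $S$. Off $A$ we have $f\le f_*$ for some $f_*<1$. Hence $\mathrm Ee^{(1+\epsilon_0)Z}<\infty$ for some $\epsilon_0>0$, and $\mathrm Ee^{\alpha X_0}<\infty$. Let $\tilde\nu(\mathrm dx)=e^x\nu(\mathrm dx)$ on $(1,\infty)$. Integration by parts in A.1 gives

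$$\tilde\nu((x,x+1])\sim c\,x^{\lambda-1}.\tag{6}$$

**Lemma A.1.** *For each $\delta>0$ there is $\epsilon>0$ such that the following are $O(e^{-(1+\epsilon)u})$:*

$$\Pr(X_0>(1+\delta)u),\qquad\mathrm E[S+u;\,X_0>u,\,|S-u|>\delta u],$$

$$\Pr(X_0>u,\text{ some jump in }D\setminus A\text{ exceeds }\delta u).$$

*Proof.* Chernoff's bound with parameter $\alpha$ handles the first quantity and the part $S>(1+\delta)u$ of the second. On the remaining part, $Z>\delta u$, which gives the bound $2ue^{-\alpha u-\epsilon_0\delta u}\,\mathrm Ee^{\alpha X_0+\epsilon_0Z}$. By the Mecke formula, the third quantity is at most

$$\mu(D)\int_{\delta u}^\infty\bar F(u-f_*x)\,\nu(\mathrm dx)\le e^{-\alpha u-(1-f_*)\delta u+o(u)}.$$

Take $\alpha$ close to one. ∎

*Proof of Proposition 3.1.* By the Mecke formula,

$$H(u):=\mathrm E[S;X_0>u]=\mathrm E\,m(u-X_0),\qquad m(y)=\int_{(y\vee1,\infty)}x\,\nu(\mathrm dx)\sim cy^\lambda e^{-y}.$$

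In particular $H(u)\ge e^{-u+o(u)}$. Lemma A.1 then gives $H(u)\sim u\bar F(u)$, and together with Chernoff's bound, $\log\bar F(u)\sim-u$.

The function $m$ is positive, bounded, nonincreasing and in $\mathscr L_1$. So for fixed $h>0$ we have $H(u-h)\le C_hH(u)$, and hence $\bar F(u-h)=o(H(u))$. The event $\{X_0>u-h\}$ is therefore negligible in $H(u+y)=\mathrm E\,m(u+y-X_0)$. On its complement, $m(u+y-X_0)/m(u-X_0)$ is uniformly close to $e^{-y}$ if $h$ is large. Thus $H$ and $\bar F$ belong to $\mathscr L_1$, which proves the first statement.

Next put $g(u)=e^u\bar F(u)$, $U(\mathrm dz)=e^zF(\mathrm dz)$ and $b(y)=e^ym(y)$. Then

$$u\,g(u)\sim\int b(u-z)\,U(\mathrm dz).\tag{7}$$

The part $z>(1+\delta)u$ of this integral tends to zero by Lemma A.1. The part $z<0$ is $O(u^\lambda)$, since $U((-\infty,0))\le1$. As $s\downarrow0$,

$$\log\mathrm Ee^{(1-s)X_0}=\int e^{-sx}\,\tilde\nu(\mathrm dx)+\text{const}+o(1).$$

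Suppose that $\lambda=0$. By (6), $\mathrm Ee^{(1-1/u)X_0}$ is regularly varying with index $c$, and so is $U([0,u])$ by Karamata's theorem. The function $b$ is bounded and tends to $c$. Thus (7) gives $ug(u)\sim cU([0,u])$, and

$$g\text{ is regularly varying with index }c-1.\tag{8}$$

Suppose that $\lambda>0$. By (6), $\log\mathrm Ee^{(1-s)X_0}\sim c\,\Gamma(\lambda)s^{-\lambda}$. The function $b$ is bounded away from zero on $[0,\infty)$ and is $O((1+|y|)^\lambda)$. Kohlbecker's theorem and (7) give

$$\log g(u)\sim b_\lambda(cu^\lambda)^{1/(1+\lambda)}.\tag{9}$$

For the second statement, note that $\min(X_0,X_t)\le(X_0+X_t)/2$. The average is an integral of the form (1), and its kernel equals one exactly on $A\cap T^{-t}A$. This set has measure $a<1$, since otherwise $r_{jt}\ge1$ for all $j$. If $a=0$, the tail of the average is $O(e^{-(1+\epsilon)u})$. If $a>0$, it satisfies (8) or (9) with $ac$ in place of $c$. In either case it is $o(\bar F(u))$.

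For the third statement, first let $\lambda>0$. By the Mecke formula, (6) and (9),

$$\Pr(V_1>\delta u\mid X_0>u)\le\int_{\delta u}^\infty\frac{g(u-x)}{g(u)}\,\tilde\nu(\mathrm dx)\to0.$$

Now let $\lambda=0$, and let $\phi$ be continuous with compact support in $(0,\infty)^j$. The Mecke formula gives

$$\mathrm E\Big[\sum\nolimits^{\ne}\phi(V_{i_1}/u,\dots,V_{i_j}/u)\,\Big|\,X_0>u\Big]=\int\phi(x/u)\,\frac{g(u-\sum_i x_i)}{g(u)}\,\tilde\nu^{\otimes j}(\mathrm dx)$$

for large $u$. The region $\sum x_i>(1+\epsilon)u$ is negligible, because $g(z)\le e^z$. By (6) and (8), the region $|\sum x_i-u|\le\epsilon u$ contributes at most

$$\frac{C}{u\,g(u)}\int_{-\infty}^{2\epsilon u}g(z)\,\mathrm dz=O(\epsilon^c).$$

On the remaining region, (6) and (8) give convergence to the integral of $\phi$ against (3). So all factorial moment measures converge to those of $\mathrm{PD}(c)$.

The limit has at most $1/\delta$ points above $\delta$, so the method of moments applies. Finally, $\Pr(V_1>2u\mid X_0>u)\to0$ by Lemma A.1. Hence the ranked sequences converge. ∎

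*Proof of Proposition 3.2.* Let $\nu_u$ be the restriction of $\nu$ to $(v,\bar v]$, and put $G_j(z)=\nu_u^{*j}((z,\infty))$. Conditioning on the number of large jumps in $A$ that are retained in (4) gives

$$\Pr(Y_0>u)=(1+o(1))\sum_{j\ge0}\frac1{j!}\,\mathrm E\,G_j(u-W_0).\tag{10}$$

For all real $z$ we have $G_1(z)\le Cu^{\lambda-1}e^{-z}$, and $\int e^x\nu_u(\mathrm dx)\le Cu^\lambda$. Therefore

$$G_j(z)\le(Cu^\lambda)^j\,u^{-1}e^{-z},\qquad j\ge1.\tag{11}$$

Since $W_0\le X_0$ and $\mathrm Ee^{X_0}<\infty$, the terms $j>k$ in (10) sum to $O(u^{(k+1)\lambda-1}e^{-u})$.

For the terms $j<k$ we use a Fuk–Nagaev type bound. Put $\epsilon_u=|\lambda|\log v/(2v)$. Then $e^{\epsilon_ux}\le Cx^{|\lambda|/2}$ on $(1,v]$, so $\mathrm Ee^{(1+\epsilon_u)W_0}$ is bounded by (6). For fixed $\gamma>0$, it follows that

$$\mathrm E[e^{W_0};\,W_0>\gamma u]\le u^{-|\lambda|\gamma/(2\delta)+o(1)}.\tag{12}$$

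For $j<k$ and large $u$, $G_j(u-W_0)$ vanishes unless $W_0>\gamma u$, where $\gamma=\{1-(k-1)q\}/2$. By (11) and (12), these terms are $o(u^{k\lambda-1}e^{-u})$ if $\delta$ is small. We also take $\delta<\gamma$.

For $j=k$, write

$$G_k(u-w)=e^{w-u}\int_{(v,\bar v]^{k-1}}e^zG_1(z)\,\tilde\nu^{\otimes(k-1)}(\mathrm dx),\qquad z=u-w-\sum_{i<k}x_i.$$

The function $u^{1-\lambda}e^zG_1(z)$ is bounded. If $z/u\to\xi\notin\{\delta,q\}$, it tends to $c\,\xi^{\lambda-1}\mathbf 1\{\delta<\xi<q\}$. In the integral defining $\Phi(q)$, every coordinate is at least $1-(k-1)q>\delta$. So (6) yields, locally uniformly in $w$,

$$G_k(u-w)\sim k!\,\Phi(q)\,u^{k\lambda-1}e^{w-u}.\tag{13}$$

Almost surely $W_t=X_t$ for large $u$. Dominated convergence, justified by (11), proves the case $l=0$.

For $l\ge1$, we may ignore large jumps in $T^{-t}A\setminus A$, $t\le l$. They are independent of $Y_0$ and are absent with probability tending to one. We may also restrict to exactly $k$ retained jumps in $A$. Their locations are distributed as $\zeta_1,\dots,\zeta_k$, independently of their sizes and of $W$.

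If their total size is $\Sigma$, then $Y_t=W_t+\Sigma$ for $t\in\mathcal R$, and $Y_t\le W_t+\Sigma-v$ for the other $t\ge1$. The event in question therefore has $\nu_u^{\otimes k}$-measure

$$\Big\{G_k(u-W_0)-G_k\Big(u-\max_{t\in\mathcal R,\,t\le l}W_t\Big)\Big\}_++O\Big(G_k\big(u+v-\max_{t\le l}W_t\big)\Big),$$

where the subtracted term is zero if the maximum is over the empty set. Now (11), (13) and dominated convergence give the result. ∎

*Proof of Proposition 3.3.* If one coordinate in the integral $\Phi(q)$ equals a small number $\xi$, the others lie in $[q-\xi,q]$ and range over a set of volume $O(\xi^{k-2})$. So $\Phi(q)<\infty$, because $k-2+\lambda>0$.

We use (10) again. As before, the terms $j>k$ and $j\le k-2$ are negligible. The term $j=k$ contributes at most $\Phi(q)\Lambda_0$ in the limit. For $j=k-1$, the part $W_0>qu/2$ is negligible by (12).

In the rest of this proof, constants do not depend on $\delta$. Let $z\ge(1-q/2)u$. If $k-1$ sizes, each at most $\bar v$, have sum above $z$, then each lies within $\Delta=((k-1)\bar v-z)_+$ of $\bar v$ and exceeds $qu/3$. By (6),

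$$G_{k-1}(z)\le Cu^{(k-1)(\lambda-1)}(1+\Delta)^{k-2}e^{-z}.$$

For $z=u-W_0$ we have $\Delta\le C\log u+W_0^+$.

Now $W_0\le S'+Z$, where $S'$ is the sum of the $V_i$ in $(1,v]$. After tilting by $e^{S'}$, these points form a Poisson process with intensity $\tilde\nu$ on $(1,v]$, whose total mass is bounded. If there are $N$ of them, then $(S')^{k-2}$ is at most $N^{k-3}$ times the sum of their $(k-2)$th powers. The Mecke formula and (6) give

$$\mathrm E\big[e^{W_0}(W_0^+)^{k-2}\big]\le C+C\int_{(1,v]}x^{k-2}\,\tilde\nu(\mathrm dx)\le Cv^{k-2+\lambda}.$$

The term $j=k-1$ is thus at most $\{C\delta^{k-2+\lambda}+o(1)\}\,u^{k\lambda-1}e^{-u}$. ∎

## Appendix B. Lemmas and Proofs for Section 4

We need two lemmas. The first bounds the dependence caused by jumps that are not large. It separates low and high chaos orders, in the spirit of Breuer and Major (1983); see also Dembo, Kagan and Shepp (2001).

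Let $\mu_*$ be the smallest measure of a non-null level set of $f$ in $D$, and put $\gamma_t=\min(1,r_t/\mu_*)$.

**Lemma B.1.** *For all real $z,z'$ and all $v>1$,*

$$\mathrm{Cov}(\mathbf 1\{W_0>z\},\mathbf 1\{W_t>z'\})\le\gamma_t^k\sqrt{\Pr(W_0>z)\Pr(W_0>z')}+C\gamma_te^{kv}e^{-\alpha(z+z')}.$$

*Proof.* We may assume that $\mu$ has no atoms, by replacing $E$ with $E\times[0,1]$. We use the chaos decomposition of Itô (1956) for the random measure with large jumps deleted. Every square integrable functional is an orthogonal sum of multiple integrals with symmetric kernels $g_j$ on $(E\times\mathbb R)^j$, and covariances equal $\sum_{j\ge1}j!\langle g_j,h_j\rangle$. Conditioning on the noise in a set $B\subset E$ restricts the kernels to $(B\times\mathbb R)^j$.

The kernels of a function of $W_0$ vanish off $(D\times\mathbb R)^j$, and they depend on each location $y$ only through $f(y)$. This is explicit for the functions $e^{isW_0}$, whose kernels are tensor powers, and these functions span a dense subspace. Let $d_j(z)=j!\|g_j\|^2$ for the functional $\mathbf 1\{W_0>z\}$. Then $\sum_jd_j(z)\le\Pr(W_0>z)$.

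The set $D\cap T^{-t}D$ occupies at most a fraction $\gamma_t$ of each positive level set of $f$ and of $f\circ T^t$. By the Cauchy–Schwarz inequality, the covariance is at most

$$\sum_{j\ge1}\gamma_t^j\sqrt{d_j(z)\,d_j(z')}.$$

The terms $j\ge k$ give the first term of the claimed bound.

For $j<k$, let $B$ occupy the fraction $r=e^{-v}$ of each positive level set of $f$, and put $\Psi(s)=\log\mathrm Ee^{sW_0}$. Chernoff's bound gives

$$r^jd_j(z)\le\mathrm E\big[\Pr(W_0>z\mid\text{noise in }B)^2\big]\le\exp\{-2\alpha z+r\Psi(2\alpha)+2(1-r)\Psi(\alpha)\}.$$

Here $\Psi(\alpha)\le C$. Also $\Psi(2\alpha)\le Ce^v$, because $\int_1^\infty e^{(2\alpha-1)x}\nu(\mathrm dx)<\infty$. Hence $d_j(z)\le Ce^{jv-2\alpha z}$, which gives the second term. ∎

From now on, $u=u_n\sim\log n$ and $v=\delta\log n$. Let $\mathscr A_n$ be a measurable family of finite subsets of $A\times(v,\infty)$ that contains $\emptyset$ and is closed under taking subsets. For such a set $K$, let $x_K$ be its total size, and let $N_n(K)$ be the joint return count of its locations.

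Let $L_t$ be the largest $x_K$ over sets $K\in\mathscr A_n$ that consist of shifted jumps $(T^ty,x)$. Put

$$Y_t=W_t+L_t\le X_t,\qquad I_t=\mathbf 1\{Y_t>u\}.$$

This process is stationary and associated. It includes (4) as a special case. We impose two conditions, for some $\eta$ with $k\delta<\eta\le\kappa$.

- **(C1)** For $1\le j<k$ there is a function $B_j\ge0$ on $A^j$, depending on $n$, such that $e^{x_K}\le B_j(y_1,\dots,y_j)$ for every $K\in\mathscr A_n$ with locations $y_1,\dots,y_j$, and $\int_{A^j}B_jN_n\,\mathrm d\mu^{\otimes j}\le Cn^{1-\eta}$.
- **(C2)** There is an event $\Omega_n\supset\{Y_0>u\}$, determined by $W_0$ and the sizes of the large jumps in $A$, with $\Pr(\Omega_n)=O(1/n)$.

**Lemma B.2.** *Under (C1) and (C2), there are numbers $e_{n,t}\ge0$ such that, for $1\le t\le n$,*

$$\mathrm{Cov}(I_0,I_t)\le Cr_t^k/n+e_{n,t},\qquad n\sum_{t=1}^ne_{n,t}\to0.\tag{14}$$

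*Moreover,*

$$\lim_{l\to\infty}\limsup_{n\to\infty}\Big|\Pr\Big(\max_{0\le t<n}Y_t\le u\Big)-\exp\Big\{-\frac nl\Pr\Big(\max_{0\le t<l}Y_t>u\Big)\Big\}\Big|=0.\tag{15}$$

*Proof.* Let $Q$ and $Q_t$ be the numbers of large jumps in $A$ and in $A\cap T^{-t}A$. Given the sizes, the locations of the jumps in $A$ are independent with law $\mu|_A$. The variable $Q$ is Poisson with mean $n^{-\delta+o(1)}$, so $\mathrm E[Q^k;Q>2/\delta]=o(1/n)$. By (C2),

$$\mathrm E[I_0I_t;\,Q_t\ge k]\le r_t^k\,\mathrm E[Q^k;\Omega_n]\le Cr_t^k/n.$$

On $\{Q_t<k\}$, we condition on all large jumps. Put $\phi(z)=\Pr(W_0>u-z)$, so that $\phi(z)\le Ce^{\alpha(z-u)}$. By Lemma B.1, the conditional expectation of $I_0I_t$ is at most

$$\phi(L_0)\phi(L_t)+\gamma_t^k\sqrt{\phi(L_0)\phi(L_t)}+C\gamma_tn^{k\delta}e^{-2\alpha u}e^{\alpha(L_0+L_t)}.$$

The middle term has expectation at most $\gamma_t^k\,\mathrm EI_0\le Cr_t^k/n$.

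On $\{Q_t=0\}$, the variables $L_0$ and $L_t$ are determined by the jumps in two disjoint sets. Independence and monotonicity give

$$\mathrm E[\phi(L_0)\phi(L_t);Q_t=0]\le(\mathrm EI_0)^2,\qquad\mathrm E[e^{\alpha(L_0+L_t)};Q_t=0]\le C.$$

So the first part of (14) holds with

$$e_{n,t}=Cn^{k\delta}e^{-2\alpha u}\Big(r_t+\mathrm E\big[e^{\alpha(L_0+L_t)};\,1\le Q_t<k\big]\Big).$$

Let $K$ be the intersection of two sets of jumps that attain $L_0$ and $L_t$. Then $K\in\mathscr A_n$, its locations lie in $A\cap T^{-t}A$, and

$$L_0+L_t\le\Sigma+x_K,$$

where $\Sigma$ is the total size of the large jumps in $A\cup T^{-t}A$. If $K$ is empty, we bound the indicator of $\{Q_t\ge1\}$ by $Q_t$. Otherwise we bound $e^{\alpha x_K}$ by the sum of $B_j$ over all $j$-tuples of large jumps in $A\cap T^{-t}A$, $1\le j<k$. Since $\int_1^\infty e^{\alpha x}\nu(\mathrm dx)<\infty$, the Mecke formula gives

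$$\mathrm E\big[e^{\alpha(L_0+L_t)};\,1\le Q_t<k\big]\le Cr_t+C\sum_{j=1}^{k-1}\int_{(A\cap T^{-t}A)^j}B_j\,\mathrm d\mu^{\otimes j}.$$

By A.2 and (C1), the sum of the right side over $t\le n$ is $O(n^{1-\eta})$. Hence

$$n\sum_{t=1}^ne_{n,t}\le n^{2-2\alpha+k\delta-\eta+o(1)},$$

which tends to zero when $\alpha$ is close to one. This proves (14).

For (15), we use the covariance comparison for associated variables (see Newman, 1980). On $\{0,1\}^j$, the sum minus the maximum is increasing. So the covariance of the maxima of two groups of the $I_t$ is nonnegative and at most the covariance of their sums.

Split $\{0,\dots,n-1\}$ into blocks of length $l$. The leftover indices contribute $O(l/n)$. By induction on the blocks, the probability that no block has an exceedance differs from the product of the individual probabilities by at most

$$n\sum_{t=1}^n\min(1,t/l)\,\mathrm{Cov}(I_0,I_t)\le C\sum_{t\ge1}\min(1,t/l)\,r_t^k+o(1).$$

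The last sum tends to zero as $l\to\infty$. ∎

In the proofs below, $\mathcal B_t$ is the event that a large jump lies in $T^{-t}(D\setminus A)$. By Lemma A.1, $\Pr(X_0>u,\mathcal B_0)=o(1/n)$.

*Proof of Theorem 4.1.* Let $u=a_n+x$. Proposition 3.1 gives $u\sim\log n$ and $n\bar F(u)\to e^{-x}$. Take $\delta$ small and $\eta=2k\delta$.

For real $\eta'$, let $\mathscr A_n(\eta')$ consist of the finite sets whose subsets $K$ with $1\le|K|<k$ all satisfy

$$e^{x_K}N_n(K)\le n^{1-\eta'}.$$

Let $\mathcal G_t(\eta')$ be the event that the set of all large jumps in $T^{-t}A$, shifted by $T^t$, belongs to $\mathscr A_n(\eta')$. Define $Y_t$ using $\mathscr A_n(\eta)$.

*Step 1: the maximum of $Y$.* Condition (C1) holds with $B_j=n^{1-\eta}/N_n$. Condition (C2) holds for the event that $W_0$ and the large jumps in $A$ have sum above $u$.

On $\mathcal G_0(\eta)\setminus\mathcal B_0$ we have $Y_0=X_0$, and off $\mathcal G_0(\eta)$ we have $Y_0\le X_0-v$. By Lemma A.1,

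$$\mathrm EI_0=\Pr(X_0>u,\mathcal G_0(\eta))+o(1/n).$$

Since $Y_t\le X_t$, the second part of Proposition 3.1 gives $\Pr(\max_{t<l}Y_t>u)=l\,\mathrm EI_0+o(1/n)$ for fixed $l$. So (15) yields

$$\Pr\Big(\max_{t<n}Y_t\le u\Big)=\exp\big\{-e^{-x}\Pr(\mathcal G_0(\eta)\mid X_0>u)\big\}+o(1).\tag{16}$$

*Step 2: comparison with $X$.* For $y\in E^j$, let $\hat N(y)$ be the number of $|t|\le2n$ at which all $T^ty_i$ lie in $A$. Then $\int\hat N\,\mathrm d\mu^{\otimes j}=4n+1$.

If $\mathcal G_t(-\eta)$ fails for some $0\le t<n$, then some set $K$ of fewer than $k$ large jumps satisfies $e^{x_K}\hat N>n^{1+\eta}$. By the Mecke formula and $\hat N^\alpha\le\hat N$, the expected number of such sets is at most

$$n^{-\alpha(1+\eta)}(4n+1)\sum_{j<k}\Big(\int_1^\infty e^{\alpha x}\nu(\mathrm dx)\Big)^j.$$

This tends to zero if $\alpha(1+\eta)>1$. Moreover, $X_t>u\ge Y_t$ requires that $\mathcal B_t$ occurs or that $\mathcal G_t(\eta)$ fails. A union bound gives

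$$0\le\Pr(M_n>u)-\Pr\Big(\max_{t<n}Y_t>u\Big)\le e^{-x}\Pr\big(\mathcal G_0(-\eta)\setminus\mathcal G_0(\eta)\mid X_0>u\big)+o(1).\tag{17}$$

If $\lambda>0$, then given $X_0>u$ there is no large jump in $A$ with probability tending to one, by Proposition 3.1. So (16) and (17) prove the theorem in this case.

*Step 3: the case $\lambda=0$.* Define

$$\theta_n^\delta(\eta')=\Pr\Big(N_n(\zeta_J)\le n^{1-P_J-\eta'}\text{ for all }J\subset\{i:P_i>\delta\}\text{ with }1\le|J|<k\Big).$$

Conditioning on $X_0>u$ leaves the locations of the jumps in $A$ independent with law $\mu|_A$, and independent of the sizes. By Proposition 3.1 and the Skorokhod representation, we may assume that $V_i/\log n\to P_i$ almost surely. Therefore both probabilities $\Pr(\mathcal G_0(\pm\eta)\mid X_0>u)$ lie in the interval

$$\big[\theta_n^\delta(2\eta)-o(1),\ \theta_n^\delta(-2\eta)+o(1)\big].\tag{18}$$

We claim that $\theta_n$ does too. Clearly $\theta_n\le\theta_n^\delta(0)$ for large $n$. For the lower bound, $\mathrm EN_n(\zeta_1)=O(n^{1-\kappa})$, so with probability tending to one,

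$$N_n(\zeta_i)\le n^{1-\kappa/2}\quad\text{for all }i\le\lceil\log n\rceil.\tag{19}$$

Given $J$ with $|J|<k$, put $J'=\{i\in J:P_i>\delta\}$, so that $P_J\le P_{J'}+k\delta$. If $J'$ is empty, (19) implies the constraint for $J$ in (5), provided $k\delta\le\kappa/2$. Otherwise $N_n(\zeta_J)\le N_n(\zeta_{J'})$, and the constraint for $J$ follows from that for $J'$ with $\eta'=2\eta$. This proves the claim.

It remains to bound the length of (18). Put $a_J=1-\log N_n(\zeta_J)/\log n$. Up to $o(1)$, the length is at most the probability that some $J\subset\{i:P_i>\delta\}$ with $1\le|J|<k$ has $a_J\ge\kappa/2$ and $|P_J-a_J|\le2\eta$. The $a_J$ are independent of $(P_i)$, and their laws depend only on $|J|$. By (3), this probability is at most

$$\sum_{j=1}^{k-1}\ \sup_{a\ge\kappa/2}\ c^j\int_{\substack{x_i>\delta,\ \sum x_i<1\\ |\sum x_i-a|\le2\eta}}\Big(1-\sum x_i\Big)^{c-1}\prod_{i=1}^j\frac{\mathrm dx_i}{x_i}.$$

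For small $\delta$, some coordinate exceeds $\kappa/(4k)$. Integrating over it first bounds the sum by $C\eta^{\min(c,1)}\log^k(1/\delta)$, with $C$ independent of $\delta$. This tends to zero with $\delta$. Combining (16)–(18) and letting $\delta\downarrow0$ completes the proof. ∎

*Proof of Corollary 4.2.* Step 3 above shows that

$$\lim_{\delta\downarrow0}\limsup_{n\to\infty}|\theta_n-\theta_n^\delta(0)|=0,$$

and $\theta_n^\delta(0)$ involves only sets $J\subset\{1,\dots,\lceil1/\delta\rceil\}$. Since $\mathrm EN_n(\zeta_J)\le\sum_{|t|\le n}r_t^{|J|}$, Markov's inequality gives

$$\log N_n(\zeta_J)/\log n\le(1-|J|\kappa)_++o_P(1).$$

If $P_1<\kappa$, then $P_J<\min(|J|\kappa,1)$, so all these constraints hold with probability tending to one. This proves the first statement.

For the second, sufficiency follows from $N_n(\zeta_J)\le\min_{i\in J}N_n(\zeta_i)$ and $P_J<1$. Necessity follows from

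$$\theta_n\le\Pr\big(P_1\le1-\log N_n(\zeta_1)/\log n\big)\tag{20}$$

and the fact that the support of $P_1$ contains one.

Under A.3, letting $\kappa\uparrow p$ in the first statement gives $\liminf\theta_n\ge\Pr(P_1\le p)$. For the reverse bound, fix $h>0$. For any $y\in E$, at most $h$ times $t\in[0,n)$ satisfy both $T^ty\in A$ and $N_n(T^ty)\le h$. There are no such times outside a set of measure $w_n$. Integrating over $y$ gives

$$n\Pr(N_n(\zeta_1)\le h)\le h\,w_n.$$

So $\log N_n(\zeta_1)/\log n\ge1-p-o_P(1)$, and (20) completes the proof. ∎

*Proof of Theorem 4.3.* If $Y$ is defined by (4) with cap $\bar v$, then $X_t\ne Y_t$ requires $\mathcal B_t$ or a jump above $\bar v$ in $T^{-t}A$.

For the first statement, let $n\bar F(u)\to\tau\in(0,\infty)$. Since $\bar F(u)\ge\bar\nu(u)/C$ for large $u$, we have $nu^{\lambda-1}e^{-u}=O(1)$. Take $\bar v=u-h$ with $h$ fixed, and take $\delta$ small.

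In (10), the terms $j=0$ and $j\ge2$ are $o(u^{\lambda-1}e^{-u})$ by (12) and (11). The term $j=1$ vanishes unless $W_0>h$. Hence

$$\Pr(M_n>u)\le w_n\bar\nu(u-h)+C\,\mathrm E[e^{X_0};X_0>h]+o(1),$$

with $C$ independent of $h$. The increment $w_{n+1}-w_n$ is the measure of the points of $D$ that do not return to $D$ within $n$ steps. Conservativity therefore gives $w_n=o(n)$. Letting $n\to\infty$ and then $h\to\infty$ shows that $\Pr(M_n>u)\to0$.

For the second statement, let $u=\log n+(k\lambda-1)\log\log n+x$, so that $nu^{k\lambda-1}e^{-u}\to e^{-x}$. Fix $q\in(1/k,p)$, then $0<\eta<\min(p-q,\kappa)$, and then a small $\delta<\eta/k$. Define $Y$ by (4) with $\bar v=q\log n$.

Condition (C1) holds with $B_j=n^{jq}$. Indeed, $jp\le1$ for $j<k$, so

$$\int B_jN_n\,\mathrm d\mu^{\otimes j}\le n^{jq}\sum_{|t|\le n}r_t^j\le n^{1-j(p-q)+o(1)}.$$

Condition (C2) holds with $\Omega_n=\{Y_0>u\}$, by Proposition 3.2. Decomposing according to the last exceedance in a block, the same proposition gives

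$$n\Pr\Big(\max_{t<l}Y_t>u\Big)\to e^{-x}\Phi(q)\sum_{j<l}\Lambda_j.\tag{21}$$

So (15) yields

$$\Pr\Big(\max_{t<n}Y_t\le u\Big)\to\exp\{-\Phi(q)\Lambda_\infty e^{-x}\}.\tag{22}$$

To see that $\Lambda_\infty>0$, note that (14) gives $\limsup_nn\,\mathrm E(\sum_{t<l}I_t)^2\le Cl$, with $C$ independent of $l$. Also $n\,\mathrm EI_0$ has a positive limit. By the Cauchy–Schwarz inequality, the limit in (21) is at least a positive constant times $l$. Hence $\Lambda_\infty>0$.

Finally, let $Y^+$ be defined by (4) with the same $v$ and a higher cap $\bar v^+$.

- If $1/p$ is not an integer, take $\bar v^+=q^+\log n$ with $p<q^+<1/(k-1)$.
- If $1/p$ is an integer, so that $p=1/(k-1)$, take $\bar v^+=p\log n+a\log\log n$.

In both cases $w_n\bar\nu(\bar v^+)\to0$. Since $Y_t\le Y_t^+\le X_t$, a union bound gives

$$0\le\Pr(M_n>u)-\Pr\Big(\max_{t<n}Y_t>u\Big)\le n\{\Pr(Y_0^+>u)-\Pr(Y_0>u)\}+o(1).$$

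In the first case, Proposition 3.2 bounds the limit superior of the right side by $e^{-x}\Lambda_0\{\Phi(q^+)-\Phi(q)\}$. In the second, Propositions 3.2 and 3.3 bound it by

$$e^{-x}\big[\Lambda_0\{\Phi(p)-\Phi(q)\}+C\delta^{k-2+\lambda}\big].$$

Both bounds tend to zero as $q\uparrow p$, $q^+\downarrow p$ and $\delta\downarrow0$. Together with (22), this proves the theorem. ∎

## References

Arratia, R., Barbour, A. D. and Tavaré, S. (2003). *Logarithmic Combinatorial Structures: A Probabilistic Approach*. European Mathematical Society.

Bai, S. and Wang, Y. (2023). Tail processes for stable-regenerative multiple-stable model. *Bernoulli* 29.

Bingham, N. H., Goldie, C. M. and Teugels, J. L. (1987). *Regular Variation*. Cambridge University Press.

Breuer, P. and Major, P. (1983). Central limit theorems for non-linear functionals of Gaussian fields. *J. Multivariate Anal.* 13.

Chen, Z. (2025). Moderately heavy extreme values under extreme long range dependence. arXiv:2505.23103.

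Chen, Z. and Samorodnitsky, G. (2021). A new shape of extremal clusters for certain stationary semi-exponential processes with moderate long range dependence. arXiv:2107.01517.

Chen, Z. and Samorodnitsky, G. (2022). Extremal clustering under moderate long range dependence and moderately heavy tails. *Stochastic Process. Appl.* 145.

Davis, R. and Resnick, S. (1988). Extremes of moving averages of random variables from the domain of attraction of the double exponential distribution. *Stochastic Process. Appl.* 30.

Dembo, A., Kagan, A. and Shepp, L. A. (2001). Remarks on the maximum correlation coefficient. *Bernoulli* 7.

Doney, R. A. (1997). One-sided local large deviation and renewal theorems in the case of infinite mean. *Probab. Theory Related Fields* 107.

Esary, J. D., Proschan, F. and Walkup, D. W. (1967). Association of random variables, with applications. *Ann. Math. Statist.* 38.

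Fasen, V. (2009). Extremes of Lévy driven mixed MA processes with convolution equivalent distributions. *Extremes* 12.

Itô, K. (1956). Spectral type of the shift transformation of differential processes with stationary increments. *Trans. Amer. Math. Soc.* 81.

Kerriou, C. and Mörters, P. (2025). The fewest-big-jumps principle and an application to random graphs. *Bernoulli* 31.

Lacaux, C. and Samorodnitsky, G. (2016). Time-changed extremal process as a random sup measure. *Bernoulli* 22.

Last, G. and Penrose, M. (2017). *Lectures on the Poisson Process*. Cambridge University Press.

Leadbetter, M. R. (1983). Extremes and local dependence in stationary sequences. *Z. Wahrsch. Verw. Gebiete* 65.

Newman, C. M. (1980). Normal fluctuations and the FKG inequalities. *Comm. Math. Phys.* 74.

Opitz, T. (2017). Spatial random field models based on Lévy indicator convolutions. arXiv:1710.06826.

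Owada, T. and Samorodnitsky, G. (2015). Maxima of long memory stationary symmetric α-stable processes, and self-similar processes with stationary max-increments. *Bernoulli* 21.

Rootzén, H. (1986). Extreme value theory for moving average processes. *Ann. Probab.* 14.

Rosiński, J. and Samorodnitsky, G. (1996). Classes of mixing stable processes. *Bernoulli* 2.

Samorodnitsky, G. (2004). Extreme value theory, ergodic theory and the boundary between short memory and long memory for stationary stable processes. *Ann. Probab.* 32.

Samorodnitsky, G. and Wang, Y. (2019). Extremal theory for long range dependent infinitely divisible processes. *Ann. Probab.* 47.

Smith, R. L. (1988). A counterexample concerning the extremal index. *Adv. Appl. Probab.* 20.

Watterson, G. A. (1976). The stationary distribution of the infinitely-many neutral alleles diffusion model. *J. Appl. Probab.* 13.

Zhang, Z., Bolin, D., Engelke, S. and Huser, R. (2023). Extremal dependence of moving average processes driven by exponential-tailed Lévy noise. arXiv:2307.15796.
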